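\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}

\title{Finite Size Corrections for the Circular $\be$-Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By means of Virasoro constraints we reduce a deformation of the circular $\be$-ensemble to a differential equation in one
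variable, whose boundary values are the ensembles with $N$ and $N-1$ points. We deduce that for every $\be>0$ the correlation
functions and spacing distributions have complete asymptotic expansions in powers of $N^{-2}$, and that each term is a
differential operator applied to the limit. This proves a conjecture of Forrester and Shen on the first correction and
extends it to all orders.
\end{abstract}

\maketitle

\section{Introduction}

For $\be>0$, the circular $\be$-ensemble is the law of $N$ angles with density proportional to
	\[ \prod_{1\le i<j\le N} |e^{i\phi_i}-e^{i\phi_j}|^\be . \]
For $\be=1,2,4$ these are the eigenangles of Dyson's circular ensembles. Repeat the angles with period $2\pi$, multiply them by
$N/2\pi$, and list the resulting points in increasing order as $(x_i)_{i\in\mathbb Z}$. Their mean spacing is one. Let $p_N(l;s)$
be the density of the distance from a typical point to its $(l+1)$st successor, and put
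	\[ P_N(s;\xi)=\sum_{l\ge0}(1-\xi)^l p_N(l;s), \qquad 0\le\xi\le1,\quad 0<s<N. \]
The choice $\xi=1$ gives the nearest neighbour spacing density and $\xi=0$ gives the two-point function.

In \cite{KS09}, Killip and Stoiciu proved that the process $(x_i)$ converges in law as $N\to\infty$. Nakano \cite{N14} identified
the limit with the $\mathrm{Sine}_\be$ process of Valk\'o and Vir\'ag \cite{VV09}, normalized here to have density one. We write
$N=\infty$ for its statistics. A quantitative coupling was later given in \cite{VV20}, and Bourgade and Huang \cite{BH26} have
studied the characterization of the limit by loop equations.

Interest in the corrections to this limit comes largely from the zeros of the Riemann zeta function. Bogomolny, Bohigas, Leboeuf
and Monastra \cite{BBLM06} argued that the term of order $N^{-2}$ for $\be=2$ describes their spacings at finite height, and this
term was expressed through Painlev\'e transcendents in \cite{FM15,BFM17}. Forrester and Shen \cite{FS25} then showed for
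$\be=1,2,4$ that $P_N$ has an expansion in powers of $N^{-2}$ whose first correction is a multiple of $\del_s^2(s^2P_\infty)$.
They proved the same for the two-point function when $\be$ is an even integer. They also gave evidence that this behaviour
persists for every $\be>0$, and we refer to this as their conjecture. A comparable form for the higher corrections to the
spacing distributions was not found, even for $\be=2$ (see \cite[Section 1.4]{B25}).

At the soft edge of the classical ensembles, Bornemann \cite{B24,B25} discovered that correction terms are linear combinations of
derivatives of the limit law with polynomial coefficients. He proved this for the first ten terms when $\be=2$; see also
\cite{LMZ26} for edge expansions of more general unitary ensembles. Our main result settles the conjecture of Forrester and Shen,
and shows that in the circular ensemble this linear form holds to all orders and for all $\be$.

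\begin{thm}\label{SpacingTheorem}
	Let $\be>0$. There are differential operators $\cP_j$ in the variable $s$, with polynomial coefficients, of order at most $2j$
	and depending only on $\be$, such that for every $m\ge2$,
		\[ P_N(s;\xi)=P_\infty(s;\xi)-\frac{1}{6\be N^2}\,\del_s^2\big(s^2P_\infty(s;\xi)\big)
			+\sum_{j=2}^{m-1}\frac{\cP_jP_\infty(s;\xi)}{N^{2j}}+O(N^{-2m}), \]
	uniformly for $0\le\xi\le1$ and for $s$ in compact subsets of $(0,\infty)$. The same expansion holds for each $p_N(l;s)$.
\end{thm}

The rate $N^{-2}$ cannot be improved, since no probability density $p$ on $(0,\infty)$ satisfies $(s^2p)''=0$.

Theorem~\ref{SpacingTheorem} is a special case of a statement about any number of points. Fix $k\ge1$ and a function $W$ of $k-1$
positive integers with $|W|\le1$. For $f\in C_c^\infty(\bbR^k)$ let
	\[ F_f=\sum_{i_1<\cdots<i_k}W(i_2-i_1,\ldots,i_k-i_{k-1})\,f(x_{i_1},\ldots,x_{i_k}),\qquad \rho_N(f)=\bbE_N F_f . \]
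We identify the measure $\rho_N$ with its density. For $W=1$ this is the $k$-point correlation function on the chamber
$x_1<\cdots<x_k$. Other choices of $W$ give the joint laws of consecutive spacings.

\begin{thm}\label{MainTheorem}
	Let $\be>0$. There are differential operators $\cP_j$ on $\bbR^k$, with polynomial coefficients, of order at most $2j$ and
	independent of $W$, such that for every $m\ge1$,
		\[ \rho_N=\rho_\infty+\sum_{j=1}^{m-1}N^{-2j}\,\cP_j\rho_\infty+O(N^{-2m}). \]
	This holds in the sense of distributions on $\bbR^k$. It also holds uniformly, with all derivatives, on compact subsets of the
	open chamber $x_1<\cdots<x_k$. With $\Delta=k+\sum_i x_i\del_i$, the first two operators are
	\begin{align*}
		\cP_1&=-\frac{\Delta(\Delta-1)}{6\be},\\
		\cP_2&=\frac{\Delta^2(\Delta-1)^2}{72\be^2}+\frac{\Delta(\Delta-1)}{30\be^2}\Big(\frac\be2+1+\frac2\be-2\Delta\Big)
			+\frac{\pi^2}{360\be}\sum_{i,j=1}^k\del_i\del_j\circ(x_i-x_j)^4 .
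	\end{align*}
\end{thm}

The remaining operators are given by the recursion \eqref{Recursion} below. The series is asymptotic, and we make no claim about
its convergence or about pointwise uniformity as two points merge.

Our approach shares its use of Virasoro constraints with Carrell's work on non-orientable maps \cite{C14}. There the BKP equation, which links the $\be=1$
integrals of different sizes, is reduced to an equation in one variable by using Virasoro constraints to eliminate the other
derivatives. The asymptotics are then read off from a structure theorem with a degree bound. For general $\be$ there is no pfaffian
from which to derive a BKP equation. We specialize the times so that the constraints close by themselves, and the link between
different sizes then appears at the boundary of the resulting equation.

Several of our tools are classical. The central charge attached to $\be$-ensembles appears in \cite{AMOS95}. The second order
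equations are of the kind introduced by Belavin, Polyakov and Zamolodchikov \cite{BPZ84}, and by Kaneko \cite{K93} for Selberg
integrals. The Ward identities of Section 4 are a degenerate case of Zhu's recursion \cite{Z96}. Whittaker modules for the Virasoro
algebra are studied in \cite{OW09}, and the idea of expanding a solution of Ward identities in such a module comes from the theory
of irregular conformal blocks \cite{GT12,IILZ25,N26}. We prove what we need from these subjects.

In Section 2 we give the Virasoro constraints and the moment bounds that follow from them. In Section 3 we derive the differential
equation and identify its boundary values. In Section 4 we construct the correction operators, together with a second, algebraic
solution of the same equation. In Section 5 we compare the two solutions and prove Theorems~\ref{SpacingTheorem}
and~\ref{MainTheorem}.

\section{Circular Integrals and Virasoro Constraints}

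Throughout, $N\ge3$ and
	\[ \theta=\frac\be2,\qquad \ep=\frac{2\pi}{N},\qquad \kappa=\theta^2N(N-2),\qquad \Gamma(\phi)=\frac12\cot\frac\phi2 . \]
Angles and rescaled points are related by $\phi=\ep x$. We will use the identities
\begin{equation}\label{Cot}
	\Gamma'=-\Gamma^2-\tfrac14,\qquad \big(\Gamma(\phi)-\Gamma(\psi)\big)\Gamma(\psi-\phi)=\Gamma(\phi)\Gamma(\psi)+\tfrac14 .
\end{equation}
Test functions $f$ are supported in $[-R,R]^k$, and $N$ is large enough that $\ep R\le\pi/2$. For a function $v$ of the angle and
for $j\ge-1$ we define operators on test functions by
	\[ L(v)=-\ep^{-1}\sum_{i=1}^k v(\ep x_i)\del_i,\qquad L_j=-\sum_{i=1}^k x_i^{j+1}\del_i,\qquad J=L(1)=\ep^{-1}L_{-1}. \]
Thus $L(\phi^{j+1})=\ep^jL_j$. The sum $F_f$ is a Lipschitz function of the $N$ angles, and for periodic $v$ we have
$\sum_j v(\phi_j)\del_{\phi_j}F_f=-F_{L(v)f}$ almost everywhere.

For $r>0$ and $|\al|\le1$ let
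	\[ \Phi=\prod_{j=1}^N\big(2\cosh r+2\cos(\phi_j-\al)\big)^{-\theta},\qquad X(f)=\bbE_N[F_f\Phi],\qquad Z=\bbE_N[\Phi]. \]
In terms of the power sums $\mathsf p_l=\sum_je^{il\phi_j}$ we have $\Phi=e^{-\theta Nr}\exp\sum_{l\ne0}t_l\mathsf p_l$, with the
times specialized to $t_l=\theta(-e^{-r})^{|l|}e^{-il\al}/|l|$. Put $z_1=\pi+\al+ir$ and $z_2=\pi+\al-ir$, so that
$\del_{z_1}=\frac12(\del_\al-i\del_r)$, $\del_{z_2}=\frac12(\del_\al+i\del_r)$ and
	\[ 2\cosh r+2\cos(\phi-\al)=4\sin\frac{z_1-\phi}2\,\sin\frac{z_2-\phi}2 . \]

\begin{thm}\label{Virasoro}
	For $i=1,2$ let $g_i(\phi)=\Gamma(z_i-\phi)$ and
		\[ \cB_i=\frac1\theta\del_{z_i}^2+\Gamma(z_1-z_2)(\del_{z_1}-\del_{z_2})+\frac{\kappa}{4\theta}. \]
	Then $\cB_iZ=\del_\al Z=0$, and
	\begin{equation}\label{Constraints}
		\cB_1X=X\circ L(g_1),\qquad \cB_2X=X\circ L(g_2),\qquad -\del_\al X=X\circ J .
	\end{equation}
\end{thm}
\begin{proof}
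	The identities involving $\del_\al$ express rotation invariance. By symmetry it remains to treat $i=1$. Let $y_j=g_1(\phi_j)$
	and $\tilde y_j=g_2(\phi_j)$. The density of the ensemble has an integrable gradient, so we may integrate by parts along
	$\sum_jy_j\del_{\phi_j}$. By \eqref{Cot} this gives
		\[ X(L(g_1)f)=\bbE_N\Big[F_f\Phi\Big(\sum_j(y_j^2+\tfrac14)+\theta\sum_{j\ne l}(y_jy_l+\tfrac14)
			+\theta\sum_jy_j(y_j+\tilde y_j)\Big)\Big], \]
	where the three sums come from the vector field, the density and $\Phi$. Now substitute
	$y_j\tilde y_j=(\tilde y_j-y_j)\Gamma(z_1-z_2)-\frac14$, and use
		\[ \frac{\del_{z_1}\Phi}\Phi=-\theta\sum_jy_j,\qquad \frac{\del_{z_2}\Phi}\Phi=-\theta\sum_j\tilde y_j,\qquad
		   \frac{\del_{z_1}^2\Phi}{\theta\Phi}=\theta\Big(\sum_jy_j\Big)^2+\sum_j(y_j^2+\tfrac14). \]
	The right side becomes $\cB_1X(f)$. Replacing $F_f$ by $1$ gives $\cB_1Z=0$.
\end{proof}

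At $\al=0$ we have $g_1+g_2=a_r$ and $g_1-g_2=-ib_r$, where
	\[ a_r(\phi)=\frac{\sin\phi}{\cosh r+\cos\phi},\qquad b_r(\phi)=\frac{\sinh r}{\cosh r+\cos\phi}. \]
On $|\phi|\le\pi/2$ the functions $a_r$ and $b_r-1$, and each of their $\phi$-derivatives, are $O(e^{-r})$ uniformly in $r>0$.
We write $X_r$ for $X$ at $\al=0$.

The next proof uses the standard method of testing a loop equation against powers of the Stieltjes transform.

\begin{pro}\label{Moments}
	(i) Let $n_R$ be the number of points in $[-R,R]$. Each moment of $n_R$ is bounded uniformly in $N$ and $r$, both under $\bbE_N$
	and under $\bbE_N[\,\cdot\,\Phi]/Z$ with $\al=0$. In particular $|\rho_N(f)|$ and $|X_r(f)|/Z$ are at most $C_R\sup|f|$.

	(ii) On a compact subset of the open chamber, $\rho_N$ is smooth for large $N$, and each of its derivatives is bounded
	uniformly in $N$.
\end{pro}
\begin{proof}
	Sums over $j$ run over the $N$ points with $\phi_j\in(-\pi,\pi]$. Fix $\eta>0$ and let
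		\[ u(x)=\ep\,\Gamma\big(\ep(i\eta-x)\big),\qquad S=\sum_ju(x_j),\qquad I=\sum_j\frac1{1+x_j^2}. \]
	For $|\ep x|\le\pi$ we have $|u|\le C$ and $|u^{(l)}|\le C_l/(1+x^2)$ for $l\ge1$. Also
		\[ -\operatorname{Im}u(x)=\frac{\ep\sinh\ep\eta}{2(\cosh\ep\eta-\cos\ep x)}\ge\frac1{C(1+x^2)}, \]
	so that $I\le C|S|$. Let $\cD=\sum_ju(x_j)\del_{x_j}$. The computation in Theorem~\ref{Virasoro} gives
	$\bbE_N[\cD G]=-\bbE_N[GH]$, where
		\[ H=\theta(S^2+\pi^2)+(1-\theta)\sum_ju'(x_j). \]
	For the measure tilted by $\Phi$ we use $\tilde u=u-u(\pi/\ep)$ in place of $u$ in $\cD$. By rotation invariance the constant
	does not affect $H$, and the tilt adds to $H$ the term $\theta\ep\sum_j\tilde u(x_j)a_r(\phi_j)$. Since
	$|\tilde u|\le\frac\ep2|\cot\frac\phi2|$ and $|a_r|\le|\tan\frac\phi2|$, this term is at most $\theta\ep^2N/2$ in modulus.
	For either measure the choice $G=S^{q-1}\bar S^{q+1}$, with $q\ge1$, therefore yields
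		\[ \bbE|S|^{2q+2}\le C_q\,\bbE(1+|S|)^{2q+1}. \]
	As $S$ is bounded for fixed $N$, H\"older's inequality bounds all its moments uniformly. Part (i) follows from
	$n_R\le(1+R^2)I$ and $|F_f|\le n_R^k\sup|f|$.

	For (ii), write $u_\eta,S_\eta,\cD_\eta,H_\eta$ for $\eta=1,\ldots,k$. A product of the adjoints $-\cD_\eta-H_\eta$, applied
	to $1$, is a polynomial in the $S_\eta$ and in sums bounded by $CI$. Hence
	$|\rho_N(\cD_{\eta_1}\cdots\cD_{\eta_l}f)|\le C\sup|f|$. The matrix $(u_\eta(x_i))$ converges locally, with all derivatives, to
	the Cauchy matrix $(1/(i\eta-x_i))$, which is invertible on the open chamber. So on a compact subset every partial derivative
	is a sum of products of the $\cD_\eta$, composed on the right with uniformly bounded smooth functions. All derivatives of
	$\rho_N$ are thus measures of uniformly bounded mass there, and the Sobolev embedding theorem gives (ii).
\end{proof}

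\section{A Differential Equation Relating $N$ and $N-1$}

We now use the last constraint in \eqref{Constraints} to eliminate $\del_\al$ from the other two. Primes on functions of $r$
denote $\del_r$. Let
	\[ \cH=\del_r^2+2\theta\coth r\,\del_r-\kappa,\qquad w(r)=(\sinh r)^{2\theta}. \]
By rotation invariance and Parseval's identity, $e^{\theta Nr}Z$ is a power series in $e^{-2r}$ with nonnegative coefficients and
constant term $1$. Therefore
\begin{equation}\label{Decay}
	-Z'\ge\theta NZ>0 .
\end{equation}

\begin{thm}\label{MasterEquation}
	We have $\cH Z=0$ and
	\begin{align}
		\cH X_r&=X_r\circ\big(J^2-2\theta L(a_r)\big),\label{Second}\\
		X_r\circ J&=\theta\int_r^\infty e^{\theta(s-r)}X_s\circ L(b_s-1)\,ds .\label{First}
	\end{align}
\end{thm}
\begin{proof}
	Since $\Gamma(z_1-z_2)=-\frac i2\coth r$, we have
		\[ -2\theta(\cB_1+\cB_2)=\cH-\del_\al^2,\qquad i\theta(\cB_1-\cB_2)=\del_r\del_\al . \]
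	By Theorem~\ref{Virasoro}, the first identity gives $\cH Z=0$ and \eqref{Second}. The second gives
	$-X_r'\circ J=\theta X_r\circ L(b_r)$, that is,
		\[ -(e^{\theta r}X_r\circ J)'=\theta e^{\theta r}X_r\circ L(b_r-1). \]
	We integrate this, using $X_r=O(e^{-\theta Nr})$ as $r\to\infty$, to get \eqref{First}.
\end{proof}

Let $\tilde\rho_{N-1}$ be defined in the same way as $\rho_{N-1}$, except that the $N-1$ angles are multiplied by $N/2\pi$.

\begin{pro}\label{Boundary}
	We have
		\[ \lim_{r\to\infty}\frac{X_r(f)}{Z(r)}=\rho_N(f),\qquad \lim_{r\to0}\frac{X_r'(f)}{Z'(r)}=\tilde\rho_{N-1}(f). \]
\end{pro}
\begin{proof}
	The first limit holds because $e^{\theta Nr}\Phi\to1$ uniformly. For the second, write
		\[ -w\Phi'=\theta(\sinh r)^{1+2\theta}\,\Phi\sum_{j=1}^N\frac1{\cosh r+\cos\phi_j}. \]
	By symmetry we may restrict both expectations to the event that $\phi_N$ is the angle nearest to $\pi$. Substitute
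	$\phi_N=\pi+ry$. For $j<N$ the factor
		\[ |e^{i\phi_j}-e^{i\phi_N}|^{2\theta}(2\cosh r+2\cos\phi_j)^{-\theta} \]
	is at most $4^\theta$ on this event, and tends to $1$ as $r\to0$. Apart from the Vandermonde factor of
	$\phi_1,\ldots,\phi_{N-1}$, the remaining factors (including the Jacobian $r$) are bounded by $C_N(1+y^2)^{-1-\theta}$ and
	tend to $2\theta(1+y^2)^{-1-\theta}$. A point near $\pi$ does not affect $F_f$. By dominated convergence, $-wZ'$ tends to a
	positive constant, and $-wX_r'(f)$ tends to the same constant times $\tilde\rho_{N-1}(f)$.
\end{proof}

The next estimate shows that solving \eqref{Second} gains a factor of $1/N$.

\begin{pro}\label{Stability}
	Suppose that $y(r)$ satisfies $|\cH y|\le\delta e^{-r}Z$ on $(0,\infty)$, and that $y/Z\to y_\infty$ and $y'=O(Z)$ as
	$r\to\infty$. Then for all $r>0$,
		\[ \Big|\frac yZ-y_\infty\Big|\le\frac\delta{\theta N},\qquad
		   \Big|\frac{y'}{Z'}-y_\infty\Big|\le\frac\delta{\theta N}+\frac\delta\kappa . \]
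\end{pro}
\begin{proof}
	Integrating $(wZ^2(y/Z)')'=wZ\,\cH y$ twice from infinity gives
		\[ \Big|\frac yZ-y_\infty\Big|\le\delta\int_0^\infty e^{-s}w(s)Z(s)^2\int_0^s\frac{dt}{w(t)Z(t)^2}\,ds . \]
	The function $-wZ'$ is positive, and it decreases because $(wZ')'=\kappa wZ$. Since $1/(wZ^2)=(1/Z)'/(-wZ')$, the inner integral
	is at most $1/(-wZZ')(s)$. The first bound now follows from \eqref{Decay}. The second follows from the first and the identities
		\[ -wy'=\int_r^\infty w\,(\kappa y+\cH y)\,ds,\qquad -wZ'=\kappa\int_r^\infty wZ\,ds . \qedhere \]
\end{proof}

\section{A Structure Theorem for the Correction Terms}

Let
	\[ c=13-6\theta-\frac6\theta,\qquad h=\frac{3\theta-2}4,\qquad \la=-\pi^2\theta,\qquad T_N=\frac1{24}-\frac{\theta N^2}4 . \]
Consider the Virasoro algebra, with generators $L_j$ for $j\in\mathbb Z$ and relations
	\[ [L_i,L_j]=(i-j)L_{i+j}+\frac c{12}(i^3-i)\delta_{i+j,0}. \]
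Let $\fU$ be the enveloping algebra of the span of the $L_j$ with $j\ge-1$. It acts on test functions as in Section 2. Let $V$ be
the vacuum module, freely generated by a vector $\vac$ subject to $L_j\vac=0$ for $j\ge-1$.

For $l\in\mathbb Z$ put $K_l=L_{-l}-\la\delta_{l,2}$. For $l,m\ge1$ we have $[K_l,K_m]=(m-l)K_{l+m}$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem, $V=\bigoplus_{d\ge0}V_d$, where $V_d$ is spanned by the vectors
$K_{l_1}\cdots K_{l_n}\vac$ with $l_i\ge2$ and $\sum l_i=d$. The dimension of $V_d$ is the number of partitions of $d$ into parts of
size at least two, and $K_lV_d\subseteq V_{d+l}$ for $l\ge1$. Let $\om^{(0)}$ be the functional on $V$ which sends $\vac$ to $1$ and
vanishes on $V_d$ for $d>0$.

Let $M=\fU/L_{-1}\fU$. If $\Lambda$ is a translation invariant distribution on $\bbR^k$, then $\Lambda\circ U$ is well defined for
$U\in M$. Let $M_d\subset M$ be spanned by the products $L_{j_1}\cdots L_{j_n}$ with $j_i\ge0$ and $\sum(j_i+2)\le d$.

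\begin{pro}\label{Pairing}
	The map $U\mapsto\om^{(0)}\circ U$ is a bijection from $M_d$ onto the space of functionals which vanish on $V_e$ for all $e>d$.
	Moreover, for $j\ge0$,
	\begin{equation}\label{Degrees}
		L_jV_d\subseteq\bigoplus_{e=d-j-2}^{d-j}V_e .
	\end{equation}
\end{pro}
\begin{proof}
	By the PBW theorem, $M$ is the right Virasoro module freely generated by a vector annihilated by all $K_l$ with $l\ge1$.
	Since $\om^{(0)}\circ K_l=0$ for these $l$, our map is a module homomorphism. The graded space associated with $(M_d)$ is a
	polynomial ring in variables $y_0,y_1,\ldots$, where $y_j$ is the symbol of $L_j$ and has degree $j+2$.

	Commute $K_l$ to the left through a product. By induction on the length of the product, $M_dK_l\subseteq M_{d-l}$, and $K_l$
	acts on symbols as the derivation $y_j\mapsto(j+l)y_{j-l}$, where $y_{-2}=\la$ and $y_i=0$ for all other $i<0$. (Central terms,
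	and terms containing a factor $K_{l-j}$ with $l>j$, lower the degree by at least $l+2$.) If $y_j$ is the highest variable in
	a symbol, then $K_{j+2}$ acts on that symbol as $(2j+2)\la\,\del/\del y_j$, and so does not annihilate it.

	Repeating this, we see that an element of $M_e\setminus M_{e-1}$ is sent to a nonzero constant by some product of the $K_l$,
	$l\ge2$, of total degree $e$. It is annihilated by all products of higher degree. So the map is injective and has its image in
	the stated space, and the dimensions agree.

	The upper limit in \eqref{Degrees} holds because $\bigoplus_{e\le d}V_e$ is the sum of the eigenspaces of $L_0$ with eigenvalue
	at most $d$. The lower limit follows by duality from $M_eL_j\subseteq M_{e+j+2}$.
\end{proof}

For a Laurent series $v(\phi)$, define $L(v)$ on $V$ by linearity from $L(\phi^{j+1})=\ep^jL_j$. The sum is finite on each vector,
and
	\[ [L(u),L(v)]=L(u'v-uv')+\frac c{12}\Res u'''v, \]
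where $\Res$ is the residue at $\phi=0$. Let $\fn=\mathbb C[\Gamma]$. This is the space of rational functions of $e^{i\phi}$ which
are bounded at $\pm i\infty$ and have poles only in $2\pi\mathbb Z$. For $v\in\fn$, the residue theorem gives
\begin{equation}\label{Residue}
	\Res v=i\big(v(i\infty)-v(-i\infty)\big).
\end{equation}
Derivatives of elements of $\fn$ vanish at $\pm i\infty$. Hence the $L(v)$ with $v\in\fn$ form a Lie algebra with no central term,
and $\Res$ vanishes on its brackets. Every Laurent series is the sum of an element of $\fn$ and a power series, uniquely up to a
constant. By the PBW theorem, $V$ is therefore the $\fn$-module generated by $\vac$ subject only to $J\vac=0$.

It follows that for each number $T$ there is a unique functional $\om_{T,\ep}$ on $V$ with
	\[ \om_{T,\ep}(\vac)=1,\qquad \om_{T,\ep}(L(v)Y)=T\Res(v)\,\om_{T,\ep}(Y)\qquad(v\in\fn,\ Y\in V). \]
Conjugation by $e^{sL_0}$ rescales the generators, so
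\begin{equation}\label{Dilation}
	\om_{T,\ep e^s}=\om_{T,\ep}\circ e^{sL_0}.
\end{equation}
For $l\ge2$ write $\Gamma^{l-1}=\phi^{1-l}\big(1+\sum_{i\ge1}\gamma_{l,i}\phi^{2i}\big)$, and set
\begin{equation}\label{Ktilde}
	\tilde K_l=\ep^l\big(L(\Gamma^{l-1})-\ep^{-2}\la\Res\Gamma^{l-1}\big)=K_l+\sum_{i\ge1}\gamma_{l,i}\,\ep^{2i}K_{l-2i}.
\end{equation}

\begin{pro}\label{Size}
	Let $(\cS_m)$ be a decreasing family of vector spaces of $\ep$-dependent quantities with $\ep\cS_m\subseteq\cS_{m+1}$. Let
	$\Omega$ be an $\ep$-dependent linear map on $V$ with $\Omega(\vac)\in\cS_0$. Suppose that $\Omega(Y)\in\cS_m$ implies
	$\Omega(\tilde K_lY)\in\cS_{m+l-1}$ for all $l\ge2$. Then $\Omega(V_d)\subseteq\cS_{d/2}$.
\end{pro}
\begin{proof}
	We use induction on the degree. For $Y\in V_d$, express $K_lY$ by means of \eqref{Ktilde}. The term $\tilde K_lY$ contributes
	an element of $\cS_{(d+l)/2}$, since $l-1\ge l/2$. By \eqref{Degrees}, the components of $K_{l-2i}Y$ have degrees between
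	$d+l-2i-2$ and $d+l-2i$. The induction hypothesis applies to them, and $2i+\frac12(d+l-2i-2)\ge\frac12(d+l)$.
\end{proof}

In particular,
\begin{equation}\label{OmegaSize}
	\om_{T,\ep}(Y)=O(\ep^{d/2})\quad\mbox{for } Y\in V_d,\qquad\mbox{whenever }\ep^2T=\la+O(\ep).
\end{equation}
Note that $\ep^2T_N=\la+\ep^2/24$ when $\ep=2\pi/N$.

\begin{thm}\label{StructureTheorem}
	There are elements $U_j\in M_{4j}$, independent of $N$, with $U_0=1$ and $U_jL_{-1}=0$ in $M$, such that for $\ep=2\pi/N$,
		\[ \om_{T_N,\ep}=\sum_{j\ge0}\ep^{2j}\,\om^{(0)}\circ U_j . \]
	With $A=L_0(L_0-1)$ and $Q=6L_1^2-8L_0L_2-4L_2$, we have
		\[ U_1=\frac A{48\la},\qquad
		   U_2=\frac{5A^2+12A(\theta+1+\theta^{-1}-2L_0)}{23040\la^2}-\frac Q{11520\la}. \]
\end{thm}
\begin{proof}
	The operator $\tilde K_l$ multiplies $\om_{T_N,\ep}$ by $\frac1{24}\ep^l\Res\Gamma^{l-1}$, which is zero for odd $l$. By
	\eqref{Ktilde} and induction, $\om_{T_N,\ep}(Y)$ is a polynomial in $\ep^2$ for each $Y$. By \eqref{OmegaSize}, the coefficient
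	of $\ep^{2j}$ vanishes on $V_d$ for $d>4j$. Proposition~\ref{Pairing} now provides $U_j$, and $U_jL_{-1}=0$ because
	$\om_{T_N,\ep}\circ J=0$.

	For $j\ge1$ the element $U_j$ has no constant term, since $\om_{T_N,\ep}(\vac)=1$. The case $l=2$ of \eqref{Ktilde} gives
	\begin{equation}\label{Recursion}
		U_jK_1=0,\qquad U_jK_2=\frac1{24}U_{j-1}+\sum_{i=1}^j\frac{|B_{2i}|}{(2i)!}\,U_{j-i}L_{2i-2},
	\end{equation}
	where the $B_{2i}$ are the Bernoulli numbers. As $K_1$ and $K_2$ generate all $K_l$ with $l\ge1$, these equations determine $U_j$
	by Proposition~\ref{Pairing}. For any polynomial $q$ we have, in $M$,
	\begin{gather*}
		q(L_0)K_1=QK_1=0,\qquad q(L_0)K_2=\la\big(q(L_0+2)-q(L_0)\big),\\
		QK_2=-16\la L_2-32L_0^2+(20-4c)L_0-2c .
	\end{gather*}
	For the stated elements this gives $U_1K_2=(2L_0+1)/24$ and $U_2K_2=U_1(2L_0+1)/24+L_2/720$, in agreement with \eqref{Recursion}.
\end{proof}

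We next construct a solution of \eqref{Constraints} in which $V$ takes the place of the space of test functions. For $v\in\fn$ let
	\[ \ell_i(v)=v(z_i)\del_{z_i}+hv'(z_i),\qquad p=\frac{v(z_1)+v(z_2)}2,\qquad q=\frac{v(z_1)-v(z_2)}{2i}, \]
and, with $\sigma=(\sinh r)^{\theta/2}$, let
\begin{align}
	D_v&=T_{N-1}\Res v-\sigma^{-1}\big(\ell_1(v)+\ell_2(v)\big)\sigma\notag\\
	   &=T_{N-1}\Res v-p\,\del_\al-q\Big(\del_r+\frac\theta2\coth r\Big)-2h\,(\del_\al p).\label{Dv}
\end{align}
Then $[D_u,D_v]=D_{u'v-uv'}$ and $D_1Z=0$. So there is a unique linear map $\Omega$ from $V$ to smooth functions of $(\al,r)$ with
	\[ \Omega(\vac)=Z,\qquad \Omega(L(v)Y)=D_v\Omega(Y)\qquad(v\in\fn,\ Y\in V). \]
We write $\Omega_r$ for its value at $\al=0$.

\begin{thm}\label{Formal}
	(i) $\Omega_r/Z\to\om_{T_N,\ep}$ as $r\to\infty$, and $\Omega_r'/Z'\to\om_{T_{N-1},\ep}$ as $r\to0$.

	(ii) Equations \eqref{Constraints}, \eqref{Second} and \eqref{First} hold with $\Omega$ in place of $X$.

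	(iii) For $Y\in V_d$ and $i\ge1$ we have, uniformly in $N$ and $r$,
		\[ \Omega_r(Y)=O(\ep^{d/2}Z),\qquad \Omega_r(J^iY)=O(\ep^{d/2}e^{-r}Z). \]
\end{thm}
\begin{proof}
	(i) For large $r$, induction shows that $e^{\theta Nr}\Omega(Y)$ is a convergent power series in $e^{-r}$ whose constant term
	does not depend on $\al$. By \eqref{Residue}, $q\to-\frac12\Res v$. So $D_v$ multiplies the constant term by
		\[ \Big(T_{N-1}-\frac{\theta N}2+\frac\theta4\Big)\Res v=T_N\Res v . \]
	This proves the first limit.

	Near $r=0$, the function $p$ is even in $r$ and $q$ is odd. Using $\cH Z=0$, induction gives $\Omega(Y)=A_0Z+A_1Z'$ with $A_0$
	even and $A_1$ odd, both smooth at $r=0$. Then
		\[ \Omega(Y)'=(A_0'+\kappa A_1)Z+(A_0+A_1'-2\theta A_1\coth r)Z' . \]
	Since $Z/Z'$ is bounded, $\Omega(Y)'/Z'$ tends to the value of $A_0+(1-2\theta)A_1'$ at $r=0$, which is a function of $\al$.
	The same formula shows that applying $q\del_r$ to $\Omega(Y)$ multiplies this function by $(1-2\theta)v'(\pi+\al)$. By
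	\eqref{Dv}, the operator $D_v$ therefore acts on it as
		\[ T_{N-1}\Res v-v(\pi+\al)\del_\al-\Big(1-2\theta+\frac\theta2+2h\Big)v'(\pi+\al). \]
	The last bracket is zero. Starting from the constant $1$, we obtain the constant $\om_{T_{N-1},\ep}(Y)$.

	(ii) The last equation in \eqref{Constraints} holds because $D_1=-\del_\al$. We prove the first; the second is symmetric.
	For this purpose replace $\Omega$ by $\sigma\Omega$ and conjugate all operators by $\sigma$. Write $z=z_1$ and $g=g_1$. Then
	$D_v=T_{N-1}\Res v-\ell_1(v)-\ell_2(v)$, and by \eqref{Cot} the operator $\cB_1$ becomes
		\[ \cB=\frac1\theta\del_z^2-\ell_2(g)-T_{N-1}-\frac h{12}. \]
	Given $v\in\fn$, define
		\[ u(\phi)=g'(\phi)v(\phi)-g(\phi)v'(\phi)+v(z)\del_zg(\phi)+2v'(z)g(\phi). \]
	Since $g=-(\phi-z)^{-1}+(\phi-z)/12+O((\phi-z)^3)$, the function $u$ is regular at $z$, with
		\[ u(z)=\tfrac32v''(z),\qquad u'(z)=\tfrac23v'''(z)+\tfrac16v'(z). \]
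	Hence $u\in\fn$. The functions $g'v-gv'$ and $g'''v$ vanish at $\pm i\infty$, so their residues at $0$ and $z$ sum to zero. This
	gives $\Res u=-2v'(z)$ and $\Res g'''v=-v'''(z)$. Commuting $L(g)$ past $L(v)$, and remembering that $g$ depends on $z$, we get
		\[ \Omega(L(g)L(v)Y)=\big(D_v-2v'(z)\big)\Omega(L(g)Y)+\Big(D_u-\frac c{12}v'''(z)\Big)\Omega(Y). \]
	On the other hand,
		\[ [\cB,D_v]+2v'(z)\cB=-\ell_2(u)-\frac{1+2h}\theta v''(z)\del_z-\frac h\theta v'''(z)-\Big(2T_{N-1}+\frac h6\Big)v'(z). \]
	The right side equals $D_u-\frac c{12}v'''(z)$, because $1+2h=3\theta/2$ and $h/\theta=2h/3+c/12$. Thus the defect
	$\Theta(Y)=\cB\Omega(Y)-\Omega(L(g)Y)$ satisfies
		\[ \Theta(L(v)Y)=\big(D_v-2v'(z)\big)\Theta(Y). \]
	By Theorem~\ref{Virasoro} we have $\Theta(\vac)=0$, and so $\Theta=0$. This proves \eqref{Constraints}. In view of (i), the proof
	of Theorem~\ref{MasterEquation} now applies to $\Omega$.

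	(iii) Let $\cS_m$ consist of the functions $G$ such that, for all $i,j\ge0$,
		\[ |\del_\al^i(\tanh r\,\del_r)^jG|\le C_{ij}\,\ep^{m-j}e^{-r\min(i,1)}Z\qquad(|\al|\le1,\ r>0). \]
	With $y=\cosh r$ we have $\tanh r\,\del_r=(1+1/y)(y-1)\del_y$. Positive powers of this operator send $\log(y+\cos\phi)$ to
	polynomials in $1/y$ and $(y-1)/(y+\cos\phi)$, both of which lie in $[0,1]$. Differentiating under the expectation, we
	find that $Z\in\cS_0$.

	The functions $p$ and $q\coth r$ are bounded together with all their derivatives, and derivatives involving $\al$ are
	$O(e^{-r})$. Also $T_{N-1}-\ep^{-2}\la=O(\ep^{-1})$. By \eqref{Dv}, the operator $\ep^l(D_v-\ep^{-2}\la\Res v)$ maps $\cS_m$ into
	$\cS_{m+l-1}$. Proposition~\ref{Size} gives $\Omega(V_d)\subseteq\cS_{d/2}$, and the claim follows from
	$\Omega(J^iY)=(-\del_\al)^i\Omega(Y)$.
\end{proof}

\section{Asymptotic Behaviour}

The functions $X_r$ and $\Omega_r$ satisfy the same equations, and each passes from size $N$ at $r=\infty$ to size $N-1$ at $r=0$.
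We now show that if they are matched at one end, then they agree to all orders at the other.

We say that a family of distributions $\Lambda$ on $\bbR^k$ is $O(\delta)$ if there is an integer $b$ such that, for every $R$,
	\[ |\Lambda(f)|\le C_R\,\delta\,\|f\|_{C^b} \]
for all $f$ supported in $[-R,R]^k$, all large $N$, and all values of $r$ and $W$. This property is preserved by composition with
a differential operator whose coefficients are locally bounded, with all their derivatives, uniformly in the parameters.

Fix $n\ge2$, and choose representatives in $\fU$ for the $U_j$ which are combinations of products of at most $2j$ generators. Let
	\[ U(\ep)=\sum_{j=0}^{n-1}\ep^{2j}U_j,\qquad \Lambda_N=\rho_N\circ\sum_{i=0}^{n-1}\big(1-U(\ep)\big)^i,\qquad \ep=\frac{2\pi}N . \]
The distribution $\Lambda_N$ is translation invariant, since $\rho_N$ is and $U_jL_{-1}\in L_{-1}\fU$. By
Proposition~\ref{Moments},
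\begin{equation}\label{Inverse}
	\Lambda_N=\rho_N+O(\ep^2)=O(1),\qquad \Lambda_N\circ U(\ep)=\rho_N+O(\ep^{2n}).
\end{equation}

\begin{thm}\label{Step}
	We have $\Lambda_N-\Lambda_{N-1}=O(N^{-n})$.
\end{thm}
\begin{proof}
	For a functional $\om$ on $V$, let $[\om]\in M_{2n+1}$ be the element such that $\om^{(0)}\circ[\om]$ agrees with $\om$ on $V_d$
	for $d\le2n+1$. It is given by Proposition~\ref{Pairing}, and the linear map $\om\mapsto[\om]$ does not depend on $N$. Each
	estimate in $M$ below takes place in a fixed finite dimensional subspace. Theorem~\ref{StructureTheorem} gives
	\begin{equation}\label{Truncation}
		[\om_{T_N,\ep}]=U(\ep)+O(\ep^n).
	\end{equation}

	We first check that this truncation nearly commutes with the operators in our equations. Suppose that $\om=O(\ep^{d/2})$ on each
	$V_d$, and let $j\ge0$. By \eqref{Degrees}, the functional corresponding to $[\om\circ L_j]-[\om]L_j$ vanishes on $V_d$ for
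	$d\le2n+1$. For larger $d$ it involves only the values of $\om$ in degrees at least $2n-j$. Hence
	\begin{equation}\label{Commute}
		\ep^j\big([\om\circ L_j]-[\om]L_j\big)=O(\ep^n)\qquad(j\ge0).
	\end{equation}
	For $i=1,2$, the functional corresponding to $[\Omega_r\circ J^i]-[\Omega_r]J^i$ equals $\Omega_r\circ J^i$ on $V_d$ when
	$2n+1-i<d\le2n+1$, and is zero otherwise. It is $O(\ep^ne^{-r}Z)$ by Theorem~\ref{Formal}(iii).

	Now expand $a_r$ and $b_r-1$ in powers of $\phi$ up to $\phi^{2n+2}$. The coefficients are $O(e^{-r})$. The operators given by
	the remainders annihilate $V_d$ for $d\le2n+1$, and on test functions their coefficients are $O(\ep^ne^{-r})$ with all
	derivatives. Therefore, if $G$ is any of $J$, $J^2$, $L(a_r)$ and $L(b_r-1)$, then
		\[ \Lambda_N\circ[\Omega_r\circ G]=\Lambda_N\circ[\Omega_r]\circ G+O(\ep^ne^{-r}Z). \]
	By Theorems~\ref{MasterEquation} and~\ref{Formal}(ii), together with \eqref{Decay}, the difference
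	$\cE_r=X_r-\Lambda_N\circ[\Omega_r]$ satisfies
	\begin{align}
		\cH\cE_r&=\cE_r\circ\big(J^2-2\theta L(a_r)\big)+O(\ep^ne^{-r}Z),\label{ESecond}\\
		\cE_r\circ J&=\theta\int_r^\infty e^{\theta(s-r)}\cE_s\circ L(b_s-1)\,ds+O(\ep^ne^{-r}Z).\label{EFirst}
	\end{align}
	The limit of $\cE_r/Z$ as $r\to\infty$ is $O(\ep^n)$, by Proposition~\ref{Boundary}, Theorem~\ref{Formal}(i), \eqref{Inverse} and
	\eqref{Truncation}. For fixed $N$ and $f$, the function $e^{\theta Nr}\cE_r(f)$ is analytic in $e^{-r}$ for large $r$, so the
	conditions at infinity in Proposition~\ref{Stability} are met.

	By Proposition~\ref{Moments} and Theorem~\ref{Formal}(iii), we have $\cE_r=O(Z)$. Suppose that $\cE_r=O(\ep^lZ)$ for an integer
	$0\le l<n$. By \eqref{Decay},
		\[ \theta\int_r^\infty e^{\theta(s-r)}e^{-s}Z(s)\,ds\le\frac{e^{-r}Z(r)}{N-1}. \]
	The coefficients of $L(b_s-1)$ are $O(\ep^{-1}e^{-s})$, so \eqref{EFirst} gives $\cE_r\circ J=O(\ep^le^{-r}Z)$. Next write
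		\[ L(b_s-1)=(b_s(0)-1)J+L\big(b_s-b_s(0)\big). \]
	The last operator has coefficients $O(e^{-s})$, so a second use of \eqref{EFirst} gives $\cE_r\circ J=O(\ep^{l+1}e^{-r}Z)$. It
	follows that $\cE_r\circ J^2=O(\ep^le^{-r}Z)$. As $a_r(0)=0$, the same bound holds for $\cE_r\circ L(a_r)$. By \eqref{ESecond}
	and Proposition~\ref{Stability}, both $\cE_r/Z$ and $\cE_r'/Z'$ are $O(\ep^{l+1})$.

	After $n$ such steps we have $\cE_r'/Z'=O(\ep^n)$. Letting $r\to0$, Proposition~\ref{Boundary} and Theorem~\ref{Formal}(i) give
	\begin{equation}\label{Matched}
		\tilde\rho_{N-1}=\Lambda_N\circ[\om_{T_{N-1},\ep}]+O(\ep^n).
	\end{equation}

	It remains to change the scale from $\ep$ to $\ep_1=2\pi/(N-1)=\ep e^{s_1}$. For $0\le s\le s_1$ let $f_s(x)=f(e^{s-s_1}x)$ and
	$\om_s=\om_{T_{N-1},\ep e^s}$. Then $\rho_{N-1}(f)=\tilde\rho_{N-1}(f_0)$ and $\del_sf_s=-L_0f_s$, while
	$\del_s\om_s=\om_s\circ L_0$ by \eqref{Dilation}. Thus
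		\[ \del_s\Lambda_N([\om_s]f_s)=\Lambda_N\big(([\om_s\circ L_0]-[\om_s]L_0)f_s\big), \]
	which is $O(\ep^n)$ by \eqref{OmegaSize} and \eqref{Commute}. We integrate in $s$, and use \eqref{Matched} at $s=0$ and
	\eqref{Truncation} for $N-1$ at $s=s_1$. This gives
		\[ \rho_{N-1}=\Lambda_N\circ U(\ep_1)+O(\ep^n). \]
	Composing with $\sum_{i<n}(1-U(\ep_1))^i$ completes the proof.
\end{proof}

The results stated in the introduction now follow by summing over $N$.

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
	The sum $F_f$ is a continuous function of the point configuration in the vague topology, and it is uniformly integrable by
	Proposition~\ref{Moments}(i). So the convergence in law proved in \cite{KS09} gives $\rho_N(f)\to\rho_\infty(f)$. By
	\eqref{Inverse}, also $\Lambda_N(f)\to\rho_\infty(f)$. Summing Theorem~\ref{Step} gives $\Lambda_N=\rho_\infty+O(N^{1-n})$, and hence
	\begin{equation}\label{Weak}
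		\rho_N=\rho_\infty\circ U(\ep)+O(N^{1-n}).
	\end{equation}
	Let $\cP_j$ be the transpose of $(2\pi)^{2j}U_j$. It has polynomial coefficients and order at most $2j$. Since $n$ is arbitrary,
	\eqref{Weak} is the required expansion in the sense of distributions.

	The transpose of $L_0$ is $\Delta$, and on test functions
		\[ Q+2L_{-1}L_3=\sum_{i,j}(x_i-x_j)^4\del_i\del_j . \]
	Taking this as the representative of $Q$, the formulas for $\cP_1$ and $\cP_2$ follow from Theorem~\ref{StructureTheorem} with
	$\la=-\pi^2\be/2$.

	Finally, multiply the remainder in \eqref{Weak} by a smooth function with compact support in the open chamber. The product is
	$O(N^{1-n})$ in some Sobolev space of negative order. By Proposition~\ref{Moments}(ii), which also shows that $\rho_\infty$ is
	smooth in the chamber, it is bounded in every Sobolev space of positive order. By interpolation it is $O(N^{(1-n)/2})$ in every
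	$C^l$ norm. We take $n\ge4m+1$ and absorb the terms with $j\ge m$ into the error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SpacingTheorem}]
	Take $k=2$ and $W(l)=(1-\xi)^{l-1}$, so that $\rho_N(x_1,x_2)=P_N(x_2-x_1;\xi)$. All our estimates are uniform in $W$. Applying
	the operator $\cP_j$ of Theorem~\ref{MainTheorem} to a function of $x_2-x_1$, and evaluating at $(0,s)$, gives an ordinary
	differential operator in $s$ of the required form. On such functions $\Delta=s\del_s+2$, and so
	$\Delta(\Delta-1)P=\del_s^2(s^2P)$. Taking $W$ to be the indicator function of $l+1$ gives the statement for $p_N(l;s)$.
\end{proof}

\end{document}
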